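\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Surj}{Surj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\re}{Re}

\title[Lower Order Terms for Non-abelian Extensions]{Power Savings and Lower Order Terms for Counting Non-abelian Extensions of Number Fields}
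\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove asymptotic expansions with lower order terms for counting number fields whose Galois group is concentrated in an abelian normal subgroup. For $C_{\ell^k}\wr H$, with $\ell\ge 37$ prime and $H$ any Galois group of order greater than $2$ over the base field, the count has $k$ terms of different powers of $X$. We determine the exact power of the logarithm and the sign of each. This gives non-solvable groups with arbitrarily many lower order terms. It also gives $\ell$-groups for which Malle's prediction is correct for the main term while its analogue fails for the secondary term. For $C_2\wr H$ with $H$ large we continue the generating series past the square root barrier, where it has a pole. The analytic input is the recently proven zero-free halfplane for Dedekind zeta functions.
\end{abstract}

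\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a number field $K$ with absolute Galois group $G_K$, and a transitive group $G\subseteq S_n$. For a continuous homomorphism $\psi:G_K\to G$, write $|\disc(\psi)|$ for the norm of the discriminant of the associated \'etale algebra of degree $n$. Set
\[
\#\Surj(G_K,G;X)=\#\{\psi\in\Surj(G_K,G):|\disc(\psi)|\le X\},
\]
and let $D_{K,G}(s)=\sum_{\psi\in \Surj(G_K,G)}|\disc(\psi)|^{-s}$. Let $\ind(g)$ be $n$ minus the number of orbits of $g$, and for $U\subseteq G$ let $a(U)$ be the least index of a non-identity element of $U$. Malle \cite{malle} conjectured a main term of the form $cX^{1/a(G)}(\log X)^{b-1}$.

Alberts \cite{alberts} studied what lies below the main term when $G$ is abelian, and more generally when only an abelian normal part of the extension varies. He showed that the poles of the generating series to the right of the square root barrier lie among the points $1/\ind(g)$. He proved an explicit power saving, which weakens as $|G|$ and $[K:\Q]$ grow, and he showed for certain groups over $\Q$ that some of the smaller poles occur. The resulting picture is that each index $d$ contributes a term $X^{1/d}P_d(\log X)$, whose shape is given by Malle's recipe applied to the elements of index $d$.

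This paper carries that picture over to non-abelian groups, including non-solvable ones, and finds where it has to be corrected. We state our results in terms of a zero-free halfplane.

\begin{definition}
For $\frac12\le\sigma_0<1$, let $Z(\sigma_0)$ be the statement that $\zeta_L(s)\ne0$ for every number field $L$ and every $s$ with $\re(s)>\sigma_0$.
\end{definition}

Thus $Z(1/2)$ is the extended Riemann hypothesis (ERH). The quasi-Riemann hypothesis \cite{openai} has been extended to all number fields.

\begin{theorem}[Cureton--Thorner \cite{CT}; see also Liu \cite{liu}]\label{thm:qrh}
$Z(31/32)$ holds.
\end{theorem}

The results that we call unconditional rely on this recent preprint theorem. Any improvement of the constant improves them automatically.

\subsection{Power Saving Bounds for Concentrated Groups}

Let $T\ne1$ be an abelian normal subgroup of $G$. One says that $G$ is \emph{concentrated} in $T$ if $T$ is proper and contains every element of minimal index \cite{ALOWW}. Let $\Pi$ be the set of surjections $\pi:G_K\to G/T$ that lift to a surjection onto $G$. Each $\pi$ makes $T$ into a Galois module $T(\pi)$ by conjugation. Let $b_d(\pi)$ be the number of orbits on the elements of $T$ of index $d$, for this action twisted by the inverse cyclotomic character.

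\begin{definition}
For $x\in G/T$ let $\ind(x)$ be the least index of a preimage of $x$. Set
\[
\Delta(\pi)=\prod_{v\nmid|G|\infty}q_v^{\ind(\pi(\tau_v))},
\]
where $q_v$ is the norm of $v$ and $\tau_v$ generates tame inertia. Let $H^1_{ur}$ denote the classes unramified at every finite place. Define $\kappa=\kappa(K,G,T)$ to be the infimum of all $\sigma\ge0$ for which
\[
\sum_{\pi\in\Pi}|H^1_{ur}(K,T(\pi))|\,\Delta(\pi)^{-\sigma}<\infty .
\]
\end{definition}

The inequality $\kappa<1/a(T)$ is a form of the hypothesis under which Alberts, Lemke Oliver, Wang and Wood \cite{ALOWW} obtain the main term.

\begin{theorem}\label{thm:general}
Assume $Z(\sigma_0)$ and set $\sigma_1=\max\{\kappa,\sigma_0/a(T)\}$. Then $D_{K,G}(s)$ is meromorphic on $\re(s)>\sigma_1$. Its poles there lie at points $s=1/d$ with $d\in\ind(T-\{1\})$, and have order at most $\max_{\pi\in\Pi}b_d(\pi)$. Moreover
\[
\#\Surj(G_K,G;X)=\sum_{1/d>\sigma_1}X^{1/d}P_d(\log X)+O_\epsilon(X^{\sigma_1+\epsilon}),
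\]
where $X^{1/d}P_d(\log X)$ is the residue of $D_{K,G}(s)X^s/s$ at $s=1/d$.
\end{theorem}

For a transitive group $H$, let $\beta(H)$ be the infimum of all $\beta$ with $\#\Surj(G_K,H;X)\ll X^\beta$. If $H$ is regular then
\begin{equation}\label{eq:beta}
\beta(H)\le\tfrac12\ \text{ if }|H|>2,\qquad \beta(H)\le\tfrac38\ \text{ if }|H|>4,\qquad \beta(H)\le\tfrac{4}{\sqrt{|H|}},
\end{equation}
by \cite{wright}, \cite[Proposition 1.3]{EV} and \cite{LO}. In wreath products $A\wr H$, the abelian group $A$ always acts regularly.

\begin{corollary}\label{cor:families}
The following bounds hold in Theorem \ref{thm:general}.
\begin{enumerate}[(a)]
\item If $G$ is nilpotent and $T\neq G$, then $\kappa\le1/a(G-T)$.
\item Let $A$ be abelian of rank $r$ and let $H$ have degree $m$. If $G\subseteq A\wr H$ surjects onto $H$ and $T=G\cap A^m$, then $\kappa\le(\beta(H)+r/2)/|A|$.
\item Let $G=C_N\wr H$ with $H$ regular and $|H|>4$. The error term is unconditionally $O(X^{\frac{31}{32a(G)}+\epsilon})$. Under ERH it is $O(X^{\frac1{2a(G)}+\epsilon})$ once $|H|\ge64(\ell-1)^2$, where $\ell$ is the least prime dividing $N$.
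\end{enumerate}
\end{corollary}

The relative saving in (c) is independent of $N$, $H$ and $K$.

\subsection{Lower Order Terms}

Theorem \ref{thm:general} allows $P_d$ to vanish. Its leading coefficient is a linear combination of $L$-values inside the critical strip. Alberts identifies this as a serious obstacle even for a single $\pi$ \cite[Section 9]{alberts}, and here infinitely many $\pi$ contribute. We overcome it for the following family, over every number field.

\begin{theorem}\label{thm:lower}
Assume $Z(\sigma_0)$, and let $\ell$ be an odd prime with $1-1/\ell\ge\sigma_0$. Let $H$ be a transitive group that occurs over $K$ and has $\beta(H)\le\frac12$. Let $G=C_{\ell^k}\wr H$ and $d_j=\ell^k-\ell^{k-j}$. Then
\[
\#\Surj(G_K,G;X)=\sum_{j=1}^kX^{1/d_j}P_{d_j}(\log X)+O_\epsilon(X^{1/\ell^k+\epsilon}),
\]
and every $P_{d_j}$ is nonzero. More precisely, for an $H$-extension $F/K$ put
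\[
e_j(F)=\frac{\varphi(\ell^j)}{[F(\mu_{\ell^j}):F]}.
\]
Then $\deg P_{d_j}=\max_Fe_j(F)-1$. The leading coefficient of $P_{d_j}$ has sign $(-1)^{e_1(F)+\cdots+e_{j-1}(F)}$, for any $F$ attaining this maximum.
\end{theorem}

By Theorem \ref{thm:qrh} and \eqref{eq:beta}, this is unconditional for all $\ell\ge37$ and all regular $H$ of order greater than $2$ that occur over $K$. Under ERH it holds for all odd $\ell$.

\begin{corollary}\label{cor:nonsolvable}
Let $\ell\ge37$ be prime, and let $H$ be a nontrivial perfect Galois group over $\Q$, such as $A_5$, acting regularly. There are constants $c_j>0$ such that
\[
\#\Surj(G_\Q,C_{\ell^k}\wr H;X)=\sum_{j=1}^k(-1)^{j-1}c_jX^{1/d_j}+O_\epsilon(X^{1/\ell^k+\epsilon}).
\]
\end{corollary}

Malle's recipe predicts that the pole at $1/d$ has order $b_d(K,G)$, the number of cyclotomic orbits of conjugacy classes of index $d$. For abelian groups this is an upper bound \cite[Theorem 1.2]{alberts}. For non-abelian groups it can fail by an arbitrary amount, even when the group is nilpotent and the main term is as predicted.

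\begin{corollary}\label{cor:counter}
Let $\ell\ge37$ be prime and $G=C_{\ell^2}\wr C_\ell$, so that $b_{\ell^2-\ell}(\Q,G)=b_{\ell^2-1}(\Q,G)=1$. Then
\[
\#\Surj(G_\Q,G;X)=cX^{\frac1{\ell^2-\ell}}+X^{\frac1{\ell^2-1}}P(\log X)+O_\epsilon(X^{\frac1{\ell^2}+\epsilon}),
\]
where $c>0$, and $P$ has degree $\ell-1$ and negative leading coefficient.
\end{corollary}

\subsection{Beyond the Square Root Barrier}

The group $C_2\wr H$ has $a(G)=1$, so its next index falls exactly on the barrier $\re(s)=\frac12$. We can continue the series past this line.

\begin{theorem}\label{thm:barrier}
Assume $Z(\sigma_0)$. Let $H$ be a transitive group of degree $m\ge2$ that occurs over $K$ and has $\beta(H)<\frac34-\frac{\sigma_0}2$. Let $b$ be the number of $H$-orbits on two-element subsets of $\{1,\dots,m\}$, and let $G=C_2\wr H$.

There is a $\delta>0$ such that $D_{K,G}(s)$ is meromorphic on $\re(s)>\frac12-\delta$. Its only poles there are a simple pole at $s=1$ and a pole of order exactly $b$ at $s=\frac12$. Moreover
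\[
\sum_{\psi\in\Surj(G_K,G)}e^{-|\disc(\psi)|/X}=cX+X^{1/2}P(\log X)+O_\epsilon(X^{\frac12-\delta+\epsilon}),
\]
where $c>0$, and $P$ has degree $b-1$ and negative leading coefficient. In particular
\[
\#\Surj(G_K,G;X)-cX=\Omega_-\big(X^{1/2}(\log X)^{b-1}\big).
\]
\end{theorem}

This is unconditional for regular $H$ with $|H|\ge256$. Under ERH it holds for regular $H$ with $|H|>4$. In that case Theorem \ref{thm:general} and Corollary \ref{cor:families}(b) give $\#\Surj(G_K,G;X)=cX+O(X^{1/2+\epsilon})$, so the exponent $\frac12$ is exact.

\begin{remark}
Our method does not reach groups that fail to be concentrated in an abelian subgroup. We also do not settle the conjecture of \cite{alberts} on the exact orders of the poles for all abelian groups. Our non-vanishing argument needs the contributions to a pole to share a sign, which is not so in general.
\end{remark}

\subsection{History of Previous Results}

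Wright \cite{wright} counted abelian extensions, and Frei--Loughran--Newton \cite{FLN} obtained a power saving by Poisson summation. Alberts--O'Dorney \cite{AO} extended Poisson summation to the modules $T(\pi)$. Alberts \cite{alberts} expressed the resulting Euler factors through monomial representations. These results treat one $\pi$ at a time.

Summing over $\pi$ goes back to Cohen--Diaz y Diaz--Olivier \cite{CDO} for $D_4$ and to Kl\"uners \cite{kluners12} for $C_2\wr H$. It was made into a general method in \cite{ALOWW}, which identifies the role of $H^1_{ur}$ and gives main terms without error terms. The bounds for $\kappa$ in Corollary \ref{cor:families}(a,b) are essentially theirs.

Closest to Theorem \ref{thm:general} is the work of Alberts--Bucur \cite{AB}. They sum Dirichlet series over $\pi$ using subconvexity or Lindel\"of-type hypotheses, and obtain power savings for nilpotent groups. They also state the expectation that the results of \cite{ALOWW} admit power savings. Section \ref{sec:mero} follows their scheme in one variable, with Theorem \ref{thm:qrh} as input. The main new content of this paper is in Theorems \ref{thm:lower} and \ref{thm:barrier}.

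Secondary terms are known for cubic fields \cite{BST,TT}, for certain groups $S_3\times A$ \cite{wang}, and for certain abelian groups \cite{alberts}. We know of no earlier example with a non-solvable Galois group over a number field. The mechanism behind Corollary \ref{cor:counter} is an intermediate cyclotomic field, as in Kl\"uners' counterexample for the main term \cite{kluners05}.

\subsection{Layout of the Paper}

Section \ref{sec:prelim} recalls Poisson summation and the analytic tools. Section \ref{sec:mero} continues each fiber uniformly in $\pi$ and proves Theorem \ref{thm:general}. Section \ref{sec:kappa} bounds $\kappa$. Section \ref{sec:nonvanishing} gives a sign criterion for lower order terms and proves Theorem \ref{thm:lower}. Section \ref{sec:barrier} proves Theorem \ref{thm:barrier}.

We write $s=\sigma+it$. Implied constants, and constants denoted $C$, may depend on $K$, $G$, $\sigma_0$ and $\epsilon$. They do not depend on $\pi$.

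\section{Preliminaries}\label{sec:prelim}

\subsection{Poisson Summation}

Fix a surjection $\pi:G_K\to G/T$. Let $S=S(\pi)$ consist of the places that divide $|G|\infty$ or ramify in $\pi$. Let $G'\le G$ satisfy $G'T=G$. Then $G'\cap T$ is normal in $G$ and defines a submodule $M\subseteq T(\pi)$.

Put $M^*=\Hom(M,\mu)$ and $M(-1)=\Hom(\hat\Z(1),M)$. Having fixed $\Q/\Z\hookrightarrow\C^\times$, we identify $M(-1)$ with the character group of $M^*$. The index of $x\in M(-1)$ is the index of a generator of its image. Thus $b_d(\pi)$ counts the Galois orbits of index $d$ in $T(\pi)(-1)$.

Let $o$ be the orbit of a nontrivial $x\in M(-1)$, and let $K_o$ be the fixed field of the stabilizer of $x$. Each $h\in H^1(K,M^*)$ defines a character
\[
\chi_{h,o}:G_{K_o}\to\C^\times,\qquad g\mapsto x(h(g)).
\]
Let $\rho_{h,o}$ be its induction to $G_K$. Then $\tr\rho_{h,o}(g)$ is the sum of $y(h(g))$ over those $y\in o$ fixed by $g$.

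Let $\Sigma\supseteq S$ be finite. For each place $v$, let $w_v$ be a function on the local lifts $G_{K_v}\to G'$ of $\pi$ that is invariant under conjugation by $M$. For $v\notin\Sigma$ we require
\[
w_v(\psi)=\lambda_v(i)q_v^{-is},\qquad i=\ind(\psi(\tau_v)),
\]
where $\lambda_v(i)\in\{0,1\}$ and $\lambda_v(0)=1$. The weight $|\disc(\psi)|^{-s}$ is a product of this form with every $\lambda_v(i)=1$. Write $H^1_\Sigma$ for the finite group of classes unramified outside $\Sigma$.

\begin{lemma}\label{lem:poisson}
Suppose $\pi$ has a lift $\psi_0:G_K\to G'$. For $\sigma>1$, the sum of $\prod_vw_v(\psi)$ over all lifts $\psi:G_K\to G'$ equals
\[
\frac{|M|}{|H^0(K,M^*)|}\sum_{h\in H^1_\Sigma(K,M^*)}\eta(h)\prod_{v\in\Sigma}\widehat w_v(h)\prod_{v\notin\Sigma}E_v(h,s).
\]
Here
\begin{align*}
\widehat w_v(h)&=\frac1{|H^0(K_v,M)|}\sum_{f\in H^1(K_v,M)}\langle f,h\rangle_v\,w_v(f*\psi_0),\\
E_v(h,s)&=1+\sum_o\lambda_v(\ind o)\tr\rho_{h,o}(\Fr_v)\,q_v^{-\ind(o)s},
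\end{align*}
where $\langle\,,\rangle_v$ is the local Tate pairing and $o$ runs over the nontrivial orbits in $M(-1)$. The number $\eta(h)$ is a root of unity independent of the weights. It equals $1$ if $\psi_0$ is unramified outside $\Sigma$.
\end{lemma}

\begin{proof}
The lifts are the pointwise products $f*\psi_0$ with $f\in Z^1(K,M)$. Cohomologous cocycles give $M$-conjugate lifts, and there are $|M|/|H^0(K,M)|$ coboundaries. Poisson summation \cite[Theorem 2.3]{AO} gives
\[
\sum_{f\in H^1(K,M)}\prod_vw_v(f*\psi_0)=\frac{|H^0(K,M)|}{|H^0(K,M^*)|}\sum_{h\in H^1(K,M^*)}\prod_v\widehat w_v(h).
\]

For $v\notin\Sigma$, choose an unramified local lift $\psi_v$ into $G'$, taking $\psi_v=\psi_0|_{G_{K_v}}$ when this is unramified. Write $\psi_0|_{G_{K_v}}=f_v*\psi_v$. Then $\widehat w_v(h)$ is $\langle f_v,h\rangle_v^{-1}$ times the transform taken with base point $\psi_v$. These factors multiply to $\eta(h)$.

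Since $w_v$ is invariant under unramified classes, the transform vanishes unless $h$ is unramified at $v$. In that case the transform with base point $\psi_v$ is $E_v(h,s)$, by \cite[Theorem 3.1]{alberts} applied to each power of $q_v^{-s}$.
\end{proof}

\subsection{Analytic Tools}

Let $\chi$ be a primitive Hecke character of finite order over a number field $L$, and let $Q(\chi)=|\disc(L/\Q)|\cdot N\mathfrak f(\chi)$. Put $L^*(s,\chi)=L(s,\chi)$ for $\chi\ne1$, and $L^*(s,1)=\frac{s-1}{s+1}\zeta_L(s)$. The next lemma is Littlewood's argument.

\begin{lemma}\label{lem:lindelof}
Assume $Z(\sigma_0)$. For $\sigma\ge\sigma_0+\epsilon$,
\[
L^*(s,\chi)^{\pm1}\ll_{[L:\Q],\epsilon}\big(Q(\chi)(2+|t|)\big)^\epsilon .
\]
Also, $\zeta_L(\sigma)<0$ for $\sigma_0<\sigma<1$.
\end{lemma}

\begin{proof}
The zeta function of the field cut out by $\chi$ is a product of Hecke $L$-functions, each holomorphic away from $s=1$. Hence $L^*(s,\chi)$ is holomorphic and nonzero for $\sigma>\sigma_0$.

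Put $\mathcal L=\log(Q(\chi)(2+|t|))$. The convexity bound gives $\re\log L^*\le O(\mathcal L)$ in this halfplane, and $\log L^*=O(1)$ for $\sigma\ge\frac32$. Borel--Carath\'eodory gives $\log L^*\ll\mathcal L$ for $\sigma\ge\sigma_0+\epsilon/2$. The three circles theorem, centered at $2+it$, improves this to $\mathcal L^{1-c}$ for $\sigma\ge\sigma_0+\epsilon$, with $c=c(\epsilon)>0$.

Finally, $\zeta_L$ is real and nonzero on $(\sigma_0,1)$, and tends to $-\infty$ as $\sigma\to1^-$.
\end{proof}

We use the case $\xi=0$ of the Tauberian theorem \cite[Theorem 6.1]{alberts}.

\begin{lemma}\label{lem:tauber}
Let $D(s)=\sum a_nn^{-s}$ have $a_n\ge0$ and converge somewhere. Suppose $D$ is meromorphic on $\sigma>\sigma_1>0$ with finitely many poles. Suppose also that, for each $\epsilon>0$, $D(s)\ll|t|^\epsilon$ when $\sigma\ge\sigma_1+\epsilon$ and $|t|$ is large. Then $\sum_{n\le X}a_n$ is the sum of the residues of $D(s)X^s/s$ in $\sigma>\sigma_1$, plus $O(X^{\sigma_1+\epsilon})$.
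\end{lemma}

\section{Uniform Meromorphic Continuation}\label{sec:mero}

Assume $Z(\sigma_0)$ from now on. Let $D_{\pi,G'}(s)$ be the sum of $|\disc(\psi)|^{-s}$ over the lifts of $\pi$ with image contained in $G'$. Let $D_\pi(s)$ be the sum over the surjective lifts. With $\mu_G$ the M\"obius function of the subgroup lattice,
\begin{equation}\label{eq:sieve}
D_{K,G}(s)=\sum_{\pi\in\Pi}D_\pi(s),\qquad D_\pi(s)=\sum_{G'T=G}\mu_G(G',G)\,D_{\pi,G'}(s).
\end{equation}

\begin{proposition}\label{prop:uniform}
Let $M=G'\cap T$, with the convention $a(M)=\infty$ if $M=1$. The function
\[
D_{\pi,G'}(s)\prod_{d\ge1}\Big(\frac{ds-1}{ds+1}\Big)^{b_d(\pi)}
\]
is holomorphic on $\sigma>\sigma_0/a(M)$. For $\sigma\ge\sigma_0/a(M)+\epsilon$ it is
\[
\ll|H^1_{ur}(K,T(\pi))|\,\Delta(\pi)^{-\sigma+\epsilon}(2+|t|)^\epsilon .
\]
\end{proposition}

\begin{proof}
We may assume a lift into $G'$ exists. Apply Lemma \ref{lem:poisson} with $\Sigma=S$. The product of the norms of the finite places in $S$ is $O(\Delta(\pi))$, so $C^{|S|}\ll\Delta(\pi)^\epsilon$. We bound the three ingredients of the formula.

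\emph{The number of terms.} Let $\mathcal S\subseteq H^1_{ur}(K,M)$ be the group of classes that are trivial at $S$ and unramified elsewhere. Its dual Selmer group is $H^1_S(K,M^*)$. The Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW} gives
\[
|H^1_S(K,M^*)|=|\mathcal S|\,\frac{|H^0(K,M^*)|}{|H^0(K,M)|}\prod_{v\in S}|H^0(K_v,M)|.
\]
The kernel of $H^1(K,M)\to H^1(K,T(\pi))$ has size at most $|T|$. Hence the number of terms is $\ll C^{|S|}|H^1_{ur}(K,T(\pi))|$.

\emph{The places in $S$.} The groups $H^1(K_v,M)$ have bounded size. If $v\nmid|G|\infty$, every local lift has discriminant exponent at least $\ind(\pi(\tau_v))$. So $\prod_{v\in S}\widehat w_v(h)$ is entire, and is $\ll C^{|S|}\Delta(\pi)^{-\sigma}$ for $\sigma\ge0$.

\emph{The places outside $S$.} Let $L^S$ denote an $L$-function with the factors above $S$ removed. The terms of $E_v(h,s)$ agree with the linear terms of the Euler factors of $\prod_oL^S(\ind(o)s,\chi_{h,o})$. Therefore
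\begin{equation}\label{eq:factor}
\prod_{v\notin S}E_v(h,s)=B_h(s)\prod_oL^S(\ind(o)s,\chi_{h,o}),
\end{equation}
where $B_h$ has Euler factors $1+O(q_v^{-2a(M)\sigma})$. As $\sigma_0\ge\frac12$, the function $B_h$ is holomorphic and uniformly bounded in our region.

The field cut out by $\chi_{h,o}$ has bounded degree and is unramified outside $S$. So $Q(\chi_{h,o})\ll\Delta(\pi)^C$. Removing the factors above $S$ costs at most $C^{|S|}$. Since $\ind(o)\sigma\ge\sigma_0+\epsilon$, Lemma \ref{lem:lindelof} applies to every $L$-function in \eqref{eq:factor}. At most $b_d(\pi)$ of them have a pole at $s=1/d$.

Multiplying these three bounds proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $B_d=\max_{\pi\in\Pi}b_d(\pi)$ and $R(s)=\prod_d\big(\frac{ds-1}{ds+1}\big)^{B_d}$. Each factor has modulus at most $1$ for $\sigma\ge0$. By \eqref{eq:sieve}, Proposition \ref{prop:uniform} and the definition of $\kappa$, the series $\sum_{\pi\in\Pi}R(s)D_\pi(s)$ converges absolutely and locally uniformly on $\sigma>\sigma_1$. Its sum is $O((2+|t|)^\epsilon)$ on $\sigma\ge\sigma_1+\epsilon$. This gives the continuation and the bound on the poles. Lemma \ref{lem:tauber} gives the asymptotic expansion.
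\end{proof}

\section{Bounding the Sum over Quotients}\label{sec:kappa}

\begin{proof}[Proof of Corollary \ref{cor:families}]
(a) Fix the set $S$, and let $G_{K,S}$ be the Galois group of the maximal extension unramified outside $S$. Class field theory gives $|\Hom(G_{K,S},\Z/p\Z)|\ll C^{|S|}$ for $p\mid|G|$. The group $G$ has a central series through $T$ with factors of prime order. Climbing this series shows that there are $\ll C^{|S|}$ maps $\pi:G_{K,S}\to G/T$, and that $|H^1(G_{K,S},T(\pi))|\ll C^{|S|}$ for each of them.

If $\mathfrak r$ is the product of the primes $v\nmid|G|$ ramified in $\pi$, then $\Delta(\pi)\ge N\mathfrak r^{a(G-T)}$. So the sum defining $\kappa$ is
\[
\ll\sum_{\mathfrak r}C^{\omega(\mathfrak r)}N\mathfrak r^{-a(G-T)\sigma},
\]
which converges for $\sigma>1/a(G-T)$.

(b) Let $F/K$ be the extension of degree $m$ attached to $\pi:G_K\to H$, and write $D_F=|\disc(F/K)|$. An element of $G$ lying over $x\in H$ has at most $|A|$ orbits over each orbit of $x$. So its index is at least $|A|$ times the index of $x$ in $H$. The part of $D_F$ at places dividing $|G|$ is bounded, and hence $\Delta(\pi)\gg D_F^{|A|}$.

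The module $T(\pi)$ embeds in $\Ind_F^KA$. By Shapiro's lemma and the Minkowski bound,
\[
|H^1_{ur}(K,T(\pi))|\ll|\Hom(\Cl^+(F),A)|\ll D_F^{r/2+\epsilon}.
\]
The sum defining $\kappa$ therefore converges when $|A|\sigma-r/2>\beta(H)$.

(c) Here $a(G)=a(T)=N(1-1/\ell)$, so (b) gives
\[
\kappa\,a(G)\le\big(\beta(H)+\tfrac12\big)\big(1-\tfrac1\ell\big).
\]
By \eqref{eq:beta} this is less than $\frac78$ when $|H|>4$. If $|H|\ge64(\ell-1)^2$, then $\beta(H)\le\frac1{2(\ell-1)}$ and it is at most $\frac12$.
\end{proof}

\section{Non-vanishing of Lower Order Terms}\label{sec:nonvanishing}

\subsection{A Sign Criterion}

A lower bound for a counting function usually says nothing about its lower order terms. To get around this, we forbid ramification of index less than $d$ at all large primes. The pole at $1/d$ then becomes the rightmost pole, where positivity is available. We recover the original coefficient as a limit.

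Let $T_d$ be the subgroup generated by the elements of $T$ of index $d$. It is normal in $G$.

\begin{proposition}\label{prop:sign}
Let $\pi\in\Pi$, and let $d\in\ind(T-\{1\})$ satisfy $1/d>\sigma_0/a(T)$. Suppose that
\begin{enumerate}[(i)]
\item $T_d$ contains every element of $T$ of index less than $d$, and
\item if $h\in H^1(K,T_d(\pi)^*)$ has $\chi_{h,o}=1$ for every orbit $o$ of index $d$, then $h=0$.
\end{enumerate}
Then
\[
c(\pi)=\lim_{s\to1/d}(s-1/d)^{b_d(\pi)}D_\pi(s)
\]
is nonzero, and its sign is $(-1)^{\sum_{0<i<d}b_i(\pi)}$.
\end{proposition}

\begin{proof}
Write $b=b_d(\pi)$ and fix a surjective lift $\psi_0$. Choose a finite set $\Sigma\supseteq S$ outside which $\psi_0$ is unramified. Enlarge it so that every conjugacy class of $G$ is a Frobenius class of $\psi_0$ at some place of $\Sigma$.

For $v\notin\Sigma$, let $n_i(v)$ be the number of elements of index $i$ in $T(\pi)(-1)$ fixed by $\Fr_v$. Put
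\[
u_v=\sum_{0<i<d}n_i(v)q_v^{-is},\qquad p_v=n_d(v)q_v^{-ds}.
\]
Define polynomials $z_v$ and $y_v$ in $q_v^{-s}$ as the inverse Euler factors in
\[
\prod_{0<\ind(o)<d}\zeta^\Sigma_{K_o}(\ind(o)s)=\prod_{v\notin\Sigma}z_v^{-1},\qquad
\prod_{\ind(o)=d}\zeta^\Sigma_{K_o}(ds)=\prod_{v\notin\Sigma}y_v^{-1}.
\]
Let $\mathcal Z$ be the value of the first function at $s=1/d$. Its arguments lie in $(\sigma_0,1)$. By Lemma \ref{lem:lindelof}, $\mathcal Z$ is nonzero and has the sign claimed for $c(\pi)$. The second function has a pole of order $b$ at $1/d$, with leading coefficient $\varrho>0$. It suffices to show $c(\pi)/\mathcal Z>0$.

\emph{Step 1: the leading coefficient.} By \eqref{eq:sieve} and Lemma \ref{lem:poisson}, we have a finite sum
\[
D_\pi(s)=\sum_\iota A_\iota(s)\prod_{v\notin\Sigma}E_{\iota,v}(s)
\]
over pairs $\iota=(G',h)$, with each $A_\iota$ entire. Call $\iota$ \emph{principal} if $G'\supseteq T_d$ and $\chi_{h,o}=1$ for all $o$ of index $d$. By \eqref{eq:factor}, the other terms have poles of order less than $b$ at $1/d$.

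Let $\iota$ be principal. For $o\subseteq T_d(\pi)(-1)$, the character $\chi_{h,o}$ depends only on the image of $h$ in $H^1(K,T_d(\pi)^*)$. That image is zero by (ii). So by (i), $\chi_{h,o}=1$ for all $o$ of index at most $d$, and
\[
E_{\iota,v}=1+u_v+p_v+O(q_v^{-(d+1)\sigma}).
\]
From here on, evaluate all local factors at $s=1/d$, and take products over $v\notin\Sigma$. Since $d<2a(T)$, the products $\prod E_{\iota,v}z_vy_v$ and $\prod(E_{\iota,v}-u_v)y_v$ converge absolutely. We obtain
\begin{equation}\label{eq:cpi}
\frac{c(\pi)}{\mathcal Z}=\varrho\sum_{\iota\text{ principal}}A_\iota(1/d)\prod_vE_{\iota,v}z_vy_v .
\end{equation}

\emph{Step 2: truncation.} Let $D^Y(s)$ be the subseries of $D_\pi(s)$ that omits every lift having $0<\ind(\psi(\tau_v))<d$ at some $v\notin\Sigma$ with $q_v>Y$. By Lemma \ref{lem:poisson} it has the same expansion, except that the terms of index in $(0,d)$ are deleted from $E_{\iota,v}$ when $q_v>Y$. Thus $D^Y$ is holomorphic on $\sigma>1/d$, and it converges there by Landau's theorem. The limit $c_Y$ of $(s-1/d)^bD^Y(s)$ as $s\to1/d^+$ is
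\[
c_Y=\varrho\sum_{\iota\text{ principal}}A_\iota(1/d)\prod_{q_v\le Y}E_{\iota,v}y_v\prod_{q_v>Y}(E_{\iota,v}-u_v)y_v .
\]
Comparing with \eqref{eq:cpi} gives
\begin{equation}\label{eq:limit}
\frac{c(\pi)}{\mathcal Z}=\lim_{Y\to\infty}c_Y\prod_{q_v\le Y}z_v .
\end{equation}

\emph{Step 3: a lower bound.} Consider the lifts $f*\psi_0$, with $f\in Z^1(K,T(\pi))$, such that
\begin{itemize}
\item the class of $f$ is trivial at each $v\in\Sigma$, and
\item at each $v\notin\Sigma$, inertia has index at most $d$, and has index $0$ or $d$ if $q_v>Y$.
\end{itemize}
The image of such a lift meets every conjugacy class of $G$, so it is $G$ by Jordan's theorem. These lifts therefore form a subseries of $D^Y$.

Apply Lemma \ref{lem:poisson} to this subseries. Now $\eta(h)=1$, and for $v\in\Sigma$ and real $s$ the factor $\widehat w_v(h)$ is positive and independent of $h$. As in Step 1, only principal $h$ contribute to the pole of order $b$. They all have the same Euler product as $h=0$, since no terms of index greater than $d$ remain. Hence there is an $A>0$, independent of $Y$, with
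\[
c_Y\ge A\prod_{q_v\le Y}(1+u_v+p_v)y_v\prod_{q_v>Y}(1+p_v)y_v .
\]
Each $z_v$ is positive, so \eqref{eq:limit} gives
\[
\frac{c(\pi)}{\mathcal Z}\ge A\prod_v(1+u_v+p_v)z_vy_v>0 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower} and its Corollaries}

\begin{lemma}\label{lem:lift}
Let $G=C_N\wr H$ with $N$ odd or $N=2$, and let $T$ be the base group. Then every surjection $\pi:G_K\to H$ lies in $\Pi$.
\end{lemma}

\begin{proof}
Let $F$ be the field attached to $\pi$, and let $v\nmid N$ split completely in $F(\mu_N)$. By Grunwald--Wang there is a character $G_F\to C_N$ that is totally ramified at one place above $v$ and unramified at the others. By Shapiro's lemma it gives a lift of $\pi$. The image of this lift contains one coordinate subgroup of $T$, and hence all of $T$ by transitivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $T$ be the base group, so $a(T)=d_1$. Corollary \ref{cor:families}(b) gives $\kappa\le1/\ell^k$, and the condition on $\ell$ gives $\sigma_0/a(T)\le1/\ell^k$.

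An element of $T$ supported on one coordinate and of order $\ell^j$ has index $d_j$. Every other nontrivial element of $T$ has index at least $2d_1>\ell^k$. Theorem \ref{thm:general} now gives the stated expansion.

Fix $j$, let $d=d_j$, and let $\pi$ correspond to $F$. We have $T_d(\pi)=\Ind_F^K(\Z/\ell^j\Z)$, so hypothesis (i) of Proposition \ref{prop:sign} holds. The orbits of index $d_i$ correspond to the orbits of $G_F$ on $(\Z/\ell^i\Z)^\times$. Hence $b_{d_i}(\pi)=e_i(F)$.

For (ii), Shapiro's lemma identifies $h\in H^1(K,T_d(\pi)^*)$ with a class in $H^1(F,\mu_{\ell^j})$. For an orbit $o$ of index $d$ we may take $K_o=F(\mu_{\ell^j})$. Then $\chi_{h,o}$ is the restriction of this class, composed with a faithful character of $\mu_{\ell^j}$. As $\ell$ is odd, $H^1(\Gamma,\Z/\ell^j\Z)=0$ for every subgroup $\Gamma\le(\Z/\ell^j\Z)^\times$ \cite[Section IX.1]{NSW}. So restriction to $F(\mu_{\ell^j})$ is injective, and (ii) holds.

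Let $B=\max_Fe_j(F)$. By Lemma \ref{lem:lift}, every $H$-extension $F$ comes from some $\pi\in\Pi$. By the locally uniform convergence proven in Section \ref{sec:mero},
\[
\lim_{s\to1/d}(s-1/d)^BD_{K,G}(s)=\sum_{\pi:\,e_j(F)=B}c(\pi).
\]
Each term is nonzero with sign $(-1)^{e_1(F)+\cdots+e_{j-1}(F)}$. The number $e_j(F)$ is the index of the image of $G_F$ in the cyclic group $(\Z/\ell^j\Z)^\times$. It therefore determines that image, and so determines $e_i(F)$ for all $i<j$. Thus all terms of this nonempty sum have the same sign. The pole has order exactly $B$, and the sign is as stated.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:nonsolvable} and \ref{cor:counter}]
If $H$ is perfect, then $F$ is linearly disjoint from every cyclotomic field, so $e_j(F)=1$ for all $j$. If $H=C_\ell$, then $e_1(F)=1$ and $e_2(F)\le\ell$ for all $F$. Equality holds for the subfield of degree $\ell$ in $\Q(\mu_{\ell^2})$.
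\end{proof}

\section{Crossing the Square Root Barrier}\label{sec:barrier}

We now prove Theorem \ref{thm:barrier}. Let $G=C_2\wr H$ and $T=C_2^m$. The index of an element of $T$ is its number of nontrivial coordinates. By Lemma \ref{lem:lift} we may write
\[
D_{K,G}(s)=U(s)-V(s),\qquad U(s)=\sum_{\pi\in\Pi}D_{\pi,G}(s),
\]
where $V(s)$ counts the non-surjective lifts of surjections onto $H$. We show that $U$ is holomorphic at $s=\frac12$, and that the pole comes from $V$.

\begin{lemma}\label{lem:U}
For some $\delta>0$, the function $(s-1)U(s)$ is holomorphic on $\sigma>\frac12-\delta$, with polynomial growth in vertical strips.
\end{lemma}

\begin{proof}
Let $F$ correspond to $\pi$. Shapiro's lemma and the tower formula for discriminants give
\[
D_{\pi,G}(s)=2^{m-1}D_F^{-2s}\sum_{\chi\in\Hom(G_F,C_2)}N\mathfrak f(\chi)^{-s}.
\]
Apply Lemma \ref{lem:poisson} over $F$ to the group $C_2$. As in \cite{CDO}, the last sum equals
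\[
\sum_hA_h(s)\prod_{w\nmid2\infty}\big(1+\chi_h(w)q_w^{-s}\big)=\sum_hA_h(s)\frac{L^{(2)}(s,\chi_h)}{\zeta_F^{(2)}(2s)}.
\]
Here $\chi_h$ runs over the characters of $G_F$ of order at most $2$ unramified outside $2\infty$, and the superscript removes the factors above $2$. There are $O(D_F^{1/2+\epsilon})$ such characters, and each has $Q(\chi_h)\ll D_F$. Each $A_h$ is entire, and is bounded in terms of $[F:\Q]$ for $\sigma\ge0$.

By Lemma \ref{lem:lindelof}, $1/\zeta_F^{(2)}(2s)$ is holomorphic and $\ll(D_F(2+|t|))^\epsilon$ for $\sigma\ge\sigma_0/2+\epsilon$. The same lemma bounds $L^*(s,\chi_h)$ to the right of $\sigma_0$. The functional equation then bounds it by $D_F^{1/2-\sigma+\epsilon}(2+|t|)^C$ to the left of $1-\sigma_0$. Phragm\'en--Lindel\"of gives, for $\sigma\ge\frac14$,
\[
L^*(s,\chi_h)\ll D_F^{\nu(\sigma)+\epsilon}(2+|t|)^C,\qquad \nu(\sigma)=\max\Big\{0,\frac{\sigma_0-\sigma}2,\frac12-\sigma\Big\}.
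\]
So the sum over $\pi$ of $(s-1)D_{\pi,G}(s)$ converges locally uniformly, with polynomial growth, wherever
\[
\sigma>\sigma_0/2\quad\text{and}\quad 2\sigma-\tfrac12-\nu(\sigma)>\beta(H).
\]
The function $2\sigma-\frac12-\nu(\sigma)$ is continuous and increasing, and equals $\frac34-\frac{\sigma_0}2$ at $\sigma=\frac12$. Both conditions therefore hold on a halfplane $\sigma>\frac12-\delta$.
\end{proof}

\begin{lemma}\label{lem:V}
For some $\delta>0$, the function $(s-\frac12)^bV(s)$ is holomorphic on $\sigma>\frac12-\delta$, with polynomial growth in vertical strips. It is positive at $s=\frac12$.
\end{lemma}

\begin{proof}
By \eqref{eq:sieve},
\[
V(s)=-\sum_{\pi\in\Pi}\ \sum_{\substack{G'\ne G\\G'T=G}}\mu_G(G',G)\,D_{\pi,G'}(s).
\]
If $G'\cap T$ contained an element of index $1$, it would equal $T$ by transitivity, and then $G'=G$. So $a(G'\cap T)\ge2$ in every term. We have $b_2(\pi)=b$ for all $\pi$, because the cyclotomic twist is trivial on $T$. Since $\beta(H)<\frac12$, Corollary \ref{cor:families}(b) gives $\kappa<\frac12$.

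By Proposition \ref{prop:uniform}, $V$ is meromorphic on $\sigma>\max\{\kappa,\sigma_0/2,1/3\}$, with polynomial growth. No orbit of index $1$ occurs in \eqref{eq:factor}, so the only possible pole is at $\frac12$, of order at most $b$.

The coefficients of $V$ are nonnegative, so $V$ converges for $\sigma>\frac12$ by Landau's theorem. It remains to find a subseries with a pole of order $b$. Let $W\subset T$ be the subgroup of elements with an even number of nontrivial coordinates, and let $G'=W\rtimes H\ne G$. Fix one $\pi$, and view it as a lift $\psi_0$ into $G'$.

Consider the lifts $f*\psi_0$ into $G'$ for which the class of $f$ is trivial at $S$, and inertia has index $0$ or $2$ elsewhere. By Lemma \ref{lem:poisson}, their series is a positive multiple of
\[
|\disc(\psi_0)|^{-s}\sum_h\prod_{v\notin S}\Big(1+\sum_{\ind(o)=2}\tr\rho_{h,o}(\Fr_v)q_v^{-2s}\Big).
\]
The group $W$ contains all $b$ orbits of index $2$. A term with every $\chi_{h,o}$ trivial equals the term $h=0$, which has a pole of order $b$ at $\frac12$ with positive leading coefficient. The other terms have poles of smaller order.
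\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:barrier}]
Lemmas \ref{lem:U} and \ref{lem:V} give the continuation. They also show that the pole at $\frac12$ has order $b$ and negative leading coefficient.

Proposition \ref{prop:sign} applies with $d=1$. Indeed $T_1=T$, and under Shapiro's lemma $\chi_{h,o}$ is the class $h$ itself. So each $\pi$ contributes positively to the residue $c$ at $s=1$.

The smoothed count is $\frac1{2\pi i}\int_{(2)}D_{K,G}(s)\Gamma(s)X^s\,ds$, and we shift the contour to $\sigma=\frac12-\delta+\epsilon$. Finally, the smoothed count minus $cX$ equals
\[
\int_0^\infty\big(\#\Surj(G_K,G;Xu)-cXu\big)e^{-u}\,du .
\]
If $\#\Surj(G_K,G;X)-cX\ge-o(X^{1/2}(\log X)^{b-1})$, then this integral would satisfy the same lower bound. That contradicts the sign of the leading coefficient of $P$, and the $\Omega_-$ statement follows.
\end{proof}

\begin{thebibliography}{ALOWW25}

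\bibitem[Alb24]{alberts} B. Alberts, \emph{Power savings for counting (twisted) abelian extensions of number fields}, arXiv:2402.03475.

\bibitem[AB26]{AB} B. Alberts and A. Bucur, \emph{Counting number fields using multiple Dirichlet series}, arXiv:2602.23619.

\bibitem[ALOWW25]{ALOWW} B. Alberts, R. J. Lemke Oliver, J. Wang and M. M. Wood, \emph{Inductive methods for counting number fields}, arXiv:2501.18574.

\bibitem[AO21]{AO} B. Alberts and E. O'Dorney, \emph{Harmonic analysis and statistics of the first Galois cohomology group}, Res. Math. Sci. 8 (2021); corrigendum (2023).

\bibitem[BST13]{BST} M. Bhargava, A. Shankar and J. Tsimerman, \emph{On the Davenport--Heilbronn theorems and second order terms}, Invent. Math. 193 (2013), 439--499.

\bibitem[CDO02]{CDO} H. Cohen, F. Diaz y Diaz and M. Olivier, \emph{Enumerating quartic dihedral extensions of $\Q$}, Compositio Math. 133 (2002), 65--93.

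\bibitem[CT26]{CT} Cureton and Thorner, preprint (2026), Theorem 1.1 and Corollary 1.2, as quoted in \cite{liu}.

\bibitem[EV06]{EV} J. S. Ellenberg and A. Venkatesh, \emph{The number of extensions of a number field with fixed degree and bounded discriminant}, Ann. of Math. 163 (2006), 723--741.

\bibitem[FLN18]{FLN} C. Frei, D. Loughran and R. Newton, \emph{The Hasse norm principle for abelian extensions}, Amer. J. Math. 140 (2018), 1639--1685.

\bibitem[Kl\"u05]{kluners05} J. Kl\"uners, \emph{A counter example to Malle's conjecture on the asymptotics of discriminants}, C. R. Math. Acad. Sci. Paris 340 (2005), 411--414.

\bibitem[Kl\"u12]{kluners12} J. Kl\"uners, \emph{The distribution of number fields with wreath products as Galois groups}, Int. J. Number Theory 8 (2012), 845--858.

\bibitem[LO24]{LO} R. J. Lemke Oliver, \emph{Enumerating Galois extensions of number fields}, arXiv:2406.04033.

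\bibitem[Liu26]{liu} B. Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

\bibitem[Mal04]{malle} G. Malle, \emph{On the distribution of Galois groups, II}, Experiment. Math. 13 (2004), 129--135.

\bibitem[NSW08]{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[Ope26]{openai} OpenAI, \emph{The Quasi-Riemann Hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint (2026), github.com/openai/math.

\bibitem[TT13]{TT} T. Taniguchi and F. Thorne, \emph{Secondary terms in counting functions for cubic fields}, Duke Math. J. 162 (2013), 2451--2508.

\bibitem[Wan17]{wang} J. Wang, \emph{Secondary term of asymptotic distribution of $S_3\times A$ extensions over $\Q$}, preprint (2017).

\bibitem[Wri89]{wright} D. J. Wright, \emph{Distribution of discriminants of abelian extensions}, Proc. London Math. Soc. 58 (1989), 17--50.

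\end{thebibliography}

\end{document}
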